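\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bd}{\partial}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\td}{\tilde d}

\title{The Geodesic Diameter and Center of a Polygon\\ with a Moderate Number of Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geodesic diameter of a polygon with holes is the largest shortest-path distance between two of its points, and a geodesic center is a point whose largest distance to another point is smallest. For a polygon with $n$ vertices and $h$ holes, we present deterministic algorithms that compute the exact diameter in $n(h\log n)^{O(1)}$ time and an exact center in $n^2(h\log n)^{O(1)}$ time. For any fixed number of holes these bounds are near-linear and near-quadratic, in place of the $O(n^7\log n)$ bound of Bae, Korman and Okamoto and the $O(n^{11}\log n)$ bound of Wang. Up to a polylogarithmic factor, this settles Mitchell's question on the diameter for polygons with at most polylogarithmically many holes.
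\end{abstract}

\section{Introduction}

A \emph{polygonal domain} $P$ is a polygon from which $h$ disjoint polygonal holes have been removed. Let $n$ be its total number of vertices. The \emph{geodesic distance} $d(s,t)$ is the length of a shortest path from $s$ to $t$ in $P$, and the \emph{eccentricity} of $s$ is $\ecc(s)=\max_{t\in P}d(s,t)$. The largest eccentricity is the \emph{geodesic diameter} of $P$. The smallest is the \emph{geodesic radius}, and a point attaining it is a \emph{geodesic center}. These definitions involve all points of $P$, and not only its vertices. Indeed, the diameter may be attained only by two interior points joined by five shortest paths~\cite{BKO13}.

We study how fast the diameter and a center can be computed, a question raised by Mitchell in the Handbook of Computational Geometry~\cite{Mit00}. For a simple polygon, that is, for $h=0$, the answer is known. Suri's $O(n\log n)$ bound for the diameter~\cite{Sur89} was reduced to $O(n)$ by Hershberger and Suri~\cite{HS97}. The $O(n\log n)$ bound of Pollack et al.~\cite{PSR89} for the center was reduced to $O(n)$ by Ahn et al.~\cite{Ahn16}.

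For the diameter of a domain with holes, the first algorithm is due to Bae, Korman and Okamoto~\cite{BKO13}. It takes $O(n^{7.73})$ or $O(n^7(\log n+h))$ time, and thus gains little when there are few holes. If one of the two points is required to be a vertex, $O(n^2\log n)$ time suffices, by computing a shortest path map from every vertex. We know of no earlier subquadratic algorithm even for a single hole.

For the center, the same authors gave an $O(n^{12+\epsilon})$-time algorithm~\cite{BKO19}, which Wang improved to $O(n^{11}\log n)$~\cite{Wan18}. Both rest on the decomposition of $P$ according to the combinatorial type of the shortest path map, introduced by Chiang and Mitchell~\cite{CM99} and recently revisited by Wang~\cite{Wan26}. This decomposition has superlinear size already in a simple polygon.

For Voronoi diagrams in a simple polygon, Oh and Ahn~\cite{OA20} showed that the size of the polygon can be separated from the topological complexity of the problem. After linear-time preprocessing, they find the geodesic center of three points in $O(\log^2 n)$ time by a two-level binary search. With such primitives they compute the topological structure of a diagram at a cost only polylogarithmic in $n$. Optimal algorithms for the nearest-point and farthest-point diagrams followed~\cite{Oh19,Wan23}. With holes, explicit diagrams are much larger: the farthest-point diagram of $m$ sites can have complexity $\Theta(nm)$ even for $h=1$~\cite{BC09}.

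\paragraph{Our results.}
We show that such a separation is possible for the diameter and the center of a domain with holes. Write $O^*(f)$ for $f\cdot(h\log n)^{O(1)}$, where the exponent is an absolute constant. We present
\begin{itemize}
\item an $O^*(n)$-time algorithm for the geodesic diameter and a pair of points attaining it (Theorem~\ref{thm:diameter}), and
\item an $O^*(n^2)$-time algorithm for the geodesic radius and a geodesic center (Theorem~\ref{thm:center}).
\end{itemize}
Both algorithms are exact and deterministic. The first is optimal up to a polylogarithmic factor when $h=\log^{O(1)}n$, and takes $n^{1+o(1)}$ time when $h=n^{o(1)}$. The hidden exponents are large. Our bounds improve the earlier ones for $h\le n^{\delta}$, where $\delta$ is a positive constant, but not for $h$ close to $n$.

\subsection{Outline}

The distance in $P$ is a minimum of convex functions, one for each homotopy class of paths. This view comes from the universal cover, as used by Hershberger and Snoeyink~\cite{HS94}. Each of the functions may have quadratically many algebraic pieces, but we never list them. In Section~\ref{sec:convex} we show how to minimize the maximum of a few of them in $O^*(1)$ time. This extends the three-point center primitive of Oh and Ahn to four dimensions, by nested parametric search in the manner of Megiddo~\cite{Meg83} and Toledo~\cite{Tol93}.

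In Section~\ref{sec:topology} we compute the topological structure of shortest paths. This is a family of $h^{O(1)}$ homotopy classes that contains a shortest path for every pair of points.

Bae et al.~\cite{BKO13} used convexity to show that a diametral pair is determined by at most five paths, which they describe by their first and last vertices. In Section~\ref{sec:diameter} we describe the paths by their homotopy classes instead. We show that some diametral pair \emph{minimizes} the \emph{maximum} of at most five of our convex functions. Thus a set of classes gives a single candidate in the interior, however large $n$ is. For points on the boundary, we show that only $O^*(n)$ pairs of edges have to be examined.

In Section~\ref{sec:center} we show that a bound on the eccentricity of a point can be certified by convex constraints taken from a family of size $O^*(n)$. Two constraints then determine a point satisfying the bound, which leads to the algorithm for the center.

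\section{Preliminaries}\label{sec:prelim}

Let $h\ge1$. We use the real RAM, and assume that a semialgebraic problem of constant description complexity is solved in constant time. This means a constant number of variables and of polynomials, of constant degree and with arbitrary real coefficients. As in earlier work, solving such problems is needed even to write down the answer.

We call two known algorithms on $P$.
\begin{itemize}
\item The \emph{shortest path map} of a point $z$ is a subdivision of size $O(n)$, computable in $O(n\log n)$ time~\cite{HS99}. It records a tree of shortest paths from $z$. The path to a point in a cell consists of the path to the root of the cell, followed by a segment.
\item The geodesic farthest-point Voronoi diagram of $m$ sites has $O(nm)$ straight and hyperbolic edges, and is computable in $O(nm\log^2(n+m)\log m)$ time~\cite{BC09}. We use it only for the center, with the vertices of $P$ as sites.
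\end{itemize}
We assume the general position conditions under which these algorithms are stated. After a rotation, no two vertices of $P$ have the same $x$-coordinate.

\paragraph{Doors, walls and trapezoids.}
From a topmost vertex of each hole, draw a segment vertically upwards until it meets $\bd P$. We call these $h$ disjoint segments \emph{doors}. Cutting $P$ along the doors gives a weakly simple polygon $Q$ with $O(n)$ vertices, in which each door appears as two edges. The other edges of $Q$ form $2h$ chains, which we call \emph{walls}. A point of $Q$ also stands for the corresponding point of $P$.

The vertical decomposition of $P$ contains the doors, so it divides $Q$ into $O(n)$ trapezoids. Their adjacency graph in $Q$ is a tree. Each trapezoid meets $O(1)$ others, and a path in $Q$ that avoids a trapezoid stays in one branch of the tree at that trapezoid. A point of $Q$ is always given together with a trapezoid containing it.

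\paragraph{The universal cover.}
A \emph{letter} is a door with a direction of crossing. A \emph{word} is a reduced word in the letters, and $\id$ is the empty word. The universal cover $\tilde P$ of $P$ consists of a copy $Q_w$ of $Q$ for each word $w$, where $Q_w$ and $Q_{wa}$ are glued along the door of the letter $a$. The copies thus form a tree. Let $t_w$ be the copy of $t\in Q$ in $Q_w$, and let $\td$ be the geodesic distance in $\tilde P$. For every word $p$, the map $t_w\mapsto t_{pw}$ is an isometry. Define
\[
 d_w(s,t)=\td(s_{\id},t_w)\qquad (s,t\in Q).
\]
Then $d(s,t)=\min_w d_w(s,t)$, and $d_{\id}$ is the geodesic distance inside $Q$.

A union of copies forming a finite subtree is a topological disk, and it contains the geodesic between any two of its points. We simply call it a \emph{disk}. The \emph{sleeve} of $w$ is the disk formed by the copies from $Q_{\id}$ to $Q_w$.

\paragraph{Convexity.}
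A function on $Q$ or $Q\times Q$ is \emph{convex} if it is convex along constant-speed geodesics of $Q$, taken in each component. On a trapezoid, a segment, or a small Euclidean ball, this is convexity in the usual sense. The space $\tilde P$ is a simply connected complex of Euclidean triangles with no interior vertex, so it is a CAT(0) space. We use two standard consequences~\cite[Part~II]{BH99}. First, each $d_w$ is convex on $Q\times Q$. Second, $d_{\id}(o,\cdot)^2$ is strictly convex on $Q$ for any $o\in Q$. Note also that minimizing a convex function of $(s,t)$ over all $t$ in a convex set gives a convex function of $s$.

Fix $o\in Q$. For a point $y$ of $Q$ or $Q\times Q$, let $\psi(y)$ be the sum of $d_{\id}(o,\cdot)^2$ over the components of $y$. A continuous convex function on a compact convex set has a unique minimizer with the smallest value of $\psi$. We call it the \emph{first minimizer}.

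\section{Computing the Minimum of a Convex Function in a Polygon}\label{sec:convex}

We will apply binary search to procedures whose input is not yet known, and therefore need to specify how a procedure may look at its input. A \emph{question} asks whether the input belongs to a semialgebraic set of constant description complexity. A \emph{formula} is a semialgebraic function of constant description complexity.

A function $f$ of a constant number of real variables is \emph{accessible} if, after preprocessing, it is evaluated by a procedure with the following properties.
\begin{itemize}
\item It takes $O^*(1)$ steps, and inspects its input only through questions. Each question may depend on the earlier answers.
\item It returns a formula that agrees with $f$ on all inputs giving the same answers.
\end{itemize}
The arguments and values may be points of $Q$. Sums and compositions of a constant number of accessible functions are accessible, and so are the maximum and the minimum of $O^*(1)$ of them. By quantifier elimination, a first-order condition of constant size built from questions and formulas is again a question. All our constructions are nested to a constant depth, so the constants remain absolute.

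In particular, we can run a procedure for $f(x,y)$ \emph{immediately to the right} of a value $y_0$ given by a formula in $x$. Each question has a fixed answer on some interval $(y_0,y_0+\delta)$, and finding that answer is a question about $x$. The same holds to the left of $y_0$.

The next lemma is the parametric search of Megiddo~\cite{Meg83}, in a form that can be iterated as in~\cite{Tol93}.

\begin{lemma}\label{lem:line}
Let $f(x,y)$ be accessible, where $y$ ranges over a compact interval $J(x)$ with accessible endpoints. If $f(x,\cdot)$ is continuous and convex for each $x$, then its smallest minimizer $y^*(x)$ and its minimum value are accessible.
\end{lemma}
\begin{proof}
We can compare $y^*$ with any value $y_0\in J(x)$ given by a formula in $x$. Indeed, $y^*>y_0$ if and only if $y_0$ is not the right endpoint and $f$ is strictly decreasing immediately to the right of $y_0$. Also, $y^*\ge y_0$ if and only if $y_0$ is the left endpoint or $f$ is strictly decreasing immediately to the left of $y_0$. Each condition is decided by one run of the procedure and one more question. We stop whenever a comparison gives equality.

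First compare $y^*$ with the endpoints of $J(x)$. Then run the procedure on the unknown input $(x,y^*)$, maintaining an open interval that contains $y^*$ and whose endpoints are formulas in $x$. For fixed $x$, the answer to a question changes at $O(1)$ values of $y$, each given by a formula in $x$. Compare $y^*$ with those that lie in the current interval, and shrink the interval accordingly. The answer is now constant on the interval, and we obtain it by a question about $x$.

At the end we have a formula that equals $f$ on the interval. Its smallest minimizer there is $y^*$, which is thus a formula in $x$. The number of steps is quadratic in that of the given procedure.
\end{proof}

\begin{lemma}\label{lem:distance}
For any word $w$ of length $O(h)$, the function $d_w$ is accessible after $O^*(n)$ preprocessing time.
\end{lemma}
\begin{proof}
For $w=\id$, use the structure of Guibas and Hershberger~\cite{GH89,Her91} on $Q$. It is built in near-linear time, and a query uses $O(\log n)$ tests of constant complexity to return the distance as a formula.

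Otherwise, let $e$ be the door through which the sleeve of $w$ leaves $Q_{\id}$. Compute the shortest path maps of the two endpoints of $e$ in the sleeve. The funnel algorithm does this in time linear in the size of a triangulation, also for a disk that overlaps itself in the plane~\cite{HS94}. Preprocess the maps for point location in each copy of $Q$, and their trees for level-ancestor queries.

Let $p$ be a point of the sleeve. The geodesics from $p$ to the endpoints of $e$ have a common initial part, and then form a funnel with base $e$. The geodesic from $p$ to $x\in e$ follows one of them and leaves it along a tangent. The apex of the funnel and the tangent are found by binary search, so $\td(p,x)$ is accessible. Finally,
\[
 d_w(s,t)=\min_{x\in e}\bigl(\td(s_{\id},x)+\td(t_w,x)\bigr),
\]
and the sum is convex in $x$. Lemma~\ref{lem:line} applies.
\end{proof}

\begin{lemma}\label{lem:minimize}
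Let $Y$ be a product of at most two factors, each of which is $Q$, a trapezoid, a segment in $Q$, or a point. Let $f(x,y)$ be accessible, and continuous and convex in $y\in Y$ for each $x$. Then the minimum of $f(x,\cdot)$ on $Y$ and its first minimizer are accessible functions of $x$.
\end{lemma}
\begin{proof}
We first find some minimizer. For a segment, use Lemma~\ref{lem:line}. For a trapezoid, apply it to the vertical coordinate and then to the horizontal coordinate.

For $Y=Q$, search a centroid decomposition of the tree of trapezoids. Let $\Delta$ be the current centroid. Minimize over $\Delta$, obtaining a value $\mu$, and over the $O(1)$ trapezoids meeting $\Delta$. If none of them gives a value below $\mu$, then the minimizer in $\Delta$ is a local minimizer in $Q$, and hence a global one. Otherwise we have a point $y$ with value below $\mu$. By convexity, the geodesic from $y$ to any global minimizer has all its values below $\mu$, so it avoids $\Delta$. We therefore continue in the branch containing $y$. There are $O(\log n)$ rounds.

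For two factors, minimize over the second, regarding the first as a parameter. The result is accessible, continuous and convex, so we can minimize it over the first factor.

To obtain the first minimizer $y_0$, apply the above to $f+\epsilon\psi$, with $\epsilon>0$ as a further parameter. Let $y_\epsilon$ be the minimizer. Comparing it with $y_0$ shows that $\psi(y_\epsilon)\le\psi(y_0)$ and that $f(x,y_\epsilon)\to f(x,y_0)$ as $\epsilon\to0$. By compactness, $y_\epsilon\to y_0$. Run the procedure immediately to the right of $\epsilon=0$, and return the limit of the resulting formula.
\end{proof}

\section{Topological Structures of Shortest Paths}\label{sec:topology}

Exponentially many words use each door at most once. In this section we show that polynomially many words suffice to describe all distances. We then describe how the best of them changes along a wall.

\subsection{A Small Family of Words}

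\begin{lemma}\label{lem:source}
For a vertex $z$ of $Q$, we can compute in $O^*(n)$ time a set $T(z)$ of $O(h^2)$ words, each of length at most $h$, such that $d(z,t)=\min_{q\in T(z)}d_q(z,t)$ for all $t\in Q$.
\end{lemma}
\begin{proof}
Overlay the shortest path map of $z$ with the doors. This gives $O(nh)$ faces. For $t$ in the interior of a face, the lift of the recorded path starting at $z_{\id}$ ends at $t_q$ for some word $q$. The path varies continuously within the face, so $q$ depends only on the face. Let $T(z)$ be the set of these words. They are found in $O^*(n)$ time by intersecting the edges of the shortest path tree, and one last segment for each face, with the doors. The required equality holds on a dense set, and hence everywhere.

A door is a straight segment, so a shortest path meets it in a connected set. Thus the lifted path meets at most one lift of each door, and $q$ has at most $h$ letters.

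It remains to count the words. Fix a door $e$, and suppose that $r\ge2$ words of $T(z)$ have their last letter on $e$. For each of them take a recorded path, and stop it at its first point on $e$. The word is determined by the lift of $e$ on which the stopped path ends, so these $r$ lifts are distinct.

The stopped paths form a tree that meets $e$ only at its $r$ leaves. Together with $e$, it divides the sphere into $r$ regions, each bounded by parts of two of the paths and of $e$. If a region contained none of the $h+1$ components of the complement of $P$, it would be a disk in $P$, and its two paths would end on the same lift of $e$. Hence $r\le h+1$, and $|T(z)|\le h(h+1)+1$.
\end{proof}

To pass from one source to all sources, we use hourglasses~\cite{GH89}. For two doors of a disk, the two noncrossing geodesics joining their endpoints bound a region that contains every geodesic from one door to the other. Either the two geodesics share a vertex, and the hourglass is \emph{closed}, or a segment through the interior of the region joins the two doors.

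\begin{lemma}\label{lem:family}
We can compute in $O^*(n)$ time a set $W$ of $O(h^7)$ words, each of length $O(h)$, such that $d(s,t)=\min_{w\in W}d_w(s,t)$ for all $s,t\in Q$.
\end{lemma}
\begin{proof}
A directed line that avoids the $2h$ endpoints of the doors crosses a sequence of doors. There are $O(h^2)$ such sequences, and they can be listed from the arrangement of the lines dual to the endpoints. Let $S$ consist of all their contiguous subwords, including $\id$. Then $|S|=O(h^4)$, and $S$ contains every single letter.

Consider a word $u\notin S$ obtained by appending one letter to a word of $S$. There are $O(h^5)$ such words. The hourglass between the first and the last door in the sleeve of $u$ is closed. Otherwise, a segment through its interior would project to a segment crossing exactly the doors of $u$, and a small perturbation would show that $u\in S$. Compute the two sides of the hourglass by the funnel algorithm, and choose a common vertex. Write it as $z_p$, where $z$ is a vertex of $Q$ and $p$ is a prefix of $u$. Let $W$ consist of $S$ and of the words $pq$, over all such $u$ and all $q\in T(z)$. The bounds on size and time follow from Lemma~\ref{lem:source}.

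Now let $s,t\in Q$, and choose $w$ with $d(s,t)=d_w(s,t)$. If $w\in S$, we are done. Otherwise let $u$ be the shortest prefix of $w$ that is not in $S$. The geodesic from $s_{\id}$ to $t_w$ meets the first and the last door of $u$, so it passes through the vertex $z_p$ chosen for $u$. Take $q\in T(z)$ with $d_q(z,t)=d(z,t)$. Then
\[
 d_{pq}(s,t)\le \td(s_{\id},z_p)+d_q(z,t)\le \td(s_{\id},z_p)+\td(z_p,t_w)=d(s,t).\qedhere
\]
\end{proof}

From now on we assume that $W$ has been computed, and that Lemma~\ref{lem:distance} has been applied to $\id$ and to every word of $W$. This takes $O^*(n)$ time and makes $d$ accessible.

\subsection{The Structure along a Wall}

Fix an order on $W$. The \emph{winner} of $(s,t)$ is the first word $w\in W$ with $d_w(s,t)=d(s,t)$. A \emph{run} for $s$ is a sequence of consecutive vertices $v$ of one wall for which $(s,v)$ has the same winner.

\begin{lemma}\label{lem:runs}
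For any $s\in Q$, we can partition the vertices of $Q$ into $O^*(1)$ runs in $O^*(1)$ time, inspecting $s$ only through questions. The same holds with the two arguments of the winner exchanged.
\end{lemma}
\begin{proof}
Let $\hat s$ be the point vertically above $s$ on the top side of its trapezoid. Remove the edge containing this side from its wall, keeping its endpoints. The walls now form at most $2h+1$ chains, none of which has $\hat s$ in its interior. Fix a chain $C$ and words $w,w'\in W$, with $w$ before $w'$. We claim that the truth of $d_w(s,t)\le d_{w'}(s,t)$ changes at most once as $t$ moves along $C$.

Put $p=s_{w^{-1}}$ and $p'=s_{w'^{-1}}$, so that the two distances are $\td(p,t_{\id})$ and $\td(p',t_{\id})$. Take a disk $U$ containing $Q_{\id}$, $Q_{w^{-1}}$ and $Q_{w'^{-1}}$, and define
\[
 A=\{x\in U:\td(p,x)\le\td(p',x)\},\qquad A'=U\setminus A.
\]
By the triangle inequality, $A$ contains the geodesic from $p$ to any of its points, and $A'$ contains the geodesic from $p'$ to any of its points. The two sets are disjoint and path-connected, so no four points of $\bd U$ lie alternately in $A$ and $A'$.

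The segment $s\hat s$ is the only shortest path between its endpoints in $P$. Therefore every lift of $\hat s$ is strictly closer to the corresponding lift of $s$ than to any other lift of $s$. In particular, $\hat s_{w^{-1}}\in A$ and $\hat s_{w'^{-1}}\in A'$. Both points are on $\bd U$, and neither is in the interior of the copy of $C$ in $Q_{\id}$. Two changes along $C$, together with one of these points, would give four alternating points. This proves the claim.

The part of $C$ on which $w$ is the winner is thus an intersection of initial and final parts of $C$, so it is connected. We find the last vertex with a given winner by binary search. This gives at most $|W|$ runs on each chain. The last statement follows by the same argument, since $d_w(s,t)=d_{w^{-1}}(t,s)$.
\end{proof}

An edge of $Q$ is a \emph{break} for $s$ if its endpoints belong to different runs of this partition. There are $O^*(1)$ breaks for $s$, and they include all door edges.

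\section{The Geodesic Diameter}\label{sec:diameter}

The \emph{faces} of $Q$ are $Q$ itself, its edges and its vertices, all regarded as closed sets. Let $X$ be either $Q\times Q$ or $\{s\}\times Q$ for a point $s\in Q$. A \emph{cell} of $X$ is obtained by replacing each factor $Q$ by a face. For a cell $Y$ and a set $I\subseteq W$ with $1\le|I|\le5$, the \emph{candidate} $c(I,Y)$ is the first minimizer of $\max_{w\in I}d_w$ on $Y$. By Lemma~\ref{lem:minimize}, all candidates of one cell can be computed in $O^*(1)$ time.

\subsection{Candidates for a Farthest Pair}

\begin{lemma}\label{lem:candidate}
There is a point $x^*$ maximizing $d$ on $X$ that is a candidate of the smallest cell containing it.
\end{lemma}
\begin{proof}
Let $D$ be the maximum of $d$ on $X$. Among the points attaining it, choose $x^*$ with the \emph{largest} value of $\psi$. Let $Y$ be the smallest cell containing $x^*$, and let $I_0=\{w\in W:d_w(x^*)=D\}$. Near $x^*$, the cell $Y$ is a Euclidean space of dimension at most four. Take a ball $B\subseteq Y$ centered at $x^*$, so small that $d_w>D$ on $B$ for all $w\in W\setminus I_0$. With $\prec$ denoting the strict lexicographic order, define for $w\in I_0$
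\[
 C_w=\bigl\{x\in B:(d_w(x),\psi(x))\prec(D,\psi(x^*))\bigr\}.
\]
These sets are convex. Indeed, $d_w\le D$ between two points of $C_w$. If $d_w=D$ somewhere strictly between them, then $d_w=D$ at both points, and so $\psi<\psi(x^*)$ on the whole segment.

We claim that the sets have no common point. Suppose that $x$ is one, and consider its reflection $x'=2x^*-x\in B$. By convexity,
\[
 d_w(x')\ge 2D-d_w(x)\ge D\qquad\text{for all }w\in I_0.
\]
The other words also give values above $D$ at $x'$. Hence $x'$ maximizes $d$, and $d_w(x')=D$ for some $w\in I_0$. For this word we get $d_w(x)=D$, and thus $\psi(x)<\psi(x^*)$. But then $\psi(x')\ge2\psi(x^*)-\psi(x)>\psi(x^*)$, contrary to the choice of $x^*$.

By Helly's theorem, there is a nonempty $I\subseteq I_0$ with $|I|\le5$ and $\bigcap_{w\in I}C_w=\emptyset$. Let $F=\max_{w\in I}d_w$, so that $F(x^*)=D$. Suppose that some $y\in Y$ satisfies $(F(y),\psi(y))\prec(D,\psi(x^*))$. By convexity, so does every point other than $x^*$ on the geodesic from $x^*$ to $y$. Some of these points lie in $B$, and hence in every $C_w$ with $w\in I$. This is impossible, so $x^*=c(I,Y)$.
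\end{proof}

Only $O(n)$ cells of $Q\times Q$ have $Q$ as a factor. The other $\Theta(n^2)$ cells are too many to examine, and the next two lemmas dispose of almost all of them.

\begin{lemma}\label{lem:corner}
Let $Y$ be a product of two factors, each an edge or a point of $Q$. If all corners of $Y$ have the same winner, then the maximum of $d$ on $Y$ is attained at a corner.
\end{lemma}
\begin{proof}
Let $w$ be the winner. The convex function $d_w$ attains its maximum on $Y$ at a corner. It equals $d$ at the corners, and is at least $d$ everywhere.
\end{proof}

Pairs of vertices are handled by matrix searching, as in a simple polygon~\cite{Sur89,HS97}.

\begin{lemma}\label{lem:vertices}
In $O^*(n)$ time we can find, for every vertex $u$ of $Q$, a vertex $v$ maximizing $d(u,v)$.
\end{lemma}
\begin{proof}
Build a balanced binary tree on the vertices of each wall, and call the vertex sequences of its nodes \emph{canonical}. For each vertex $u$, compute the runs of Lemma~\ref{lem:runs}, and split them so that $u$ forms a run by itself. Write every run as a union of $O(\log n)$ canonical sequences. For $w\in W$ and a canonical sequence $J$, let $A(w,J)$ be the set of vertices $u$ for which $J$ was used in a run with winner $w$. We have $d(u,v)=d_w(u,v)$ on $A(w,J)\times J$, so it suffices to find the row maxima of all these matrices.

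This is immediate if $|J|=1$. Otherwise, the points $v_w$ with $v\in J$ span an arc of the boundary of the sleeve of $w$. The points $u_{\id}$ with $u\in A(w,J)$ are also on this boundary, and none is in the interior of the arc. Sort them along the complementary arc. If $u_{\id},u'_{\id},v_w,v'_w$ appear in this cyclic order, then the geodesics from $u_{\id}$ to $v_w$ and from $u'_{\id}$ to $v'_w$ meet. Exchanging their final parts gives
\[
 d_w(u,v)+d_w(u',v')\ge d_w(u,v')+d_w(u',v).
\]
The matrix is therefore totally monotone, and its row maxima are found with $O(|A(w,J)|+|J|)$ evaluations~\cite{SMAWK}. The sum of these quantities over all $w$ and $J$ is $O^*(n)$.
\end{proof}

\subsection{An Algorithm}

We first compute the breaks for every vertex of $Q$, with the vertex as the first and as the second argument. A pair $(e,e')$ of edges is \emph{critical} if $e'$ is a break for an endpoint of $e$ as the first argument, or $e$ is a break for an endpoint of $e'$ as the second. There are $O^*(n)$ critical pairs. We then evaluate $d$ at
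\begin{enumerate}
\item the candidates of every cell that has $Q$ as a factor,
\item the candidates of every cell contained in $e\times e'$, for each critical pair $(e,e')$, and
\item the pairs of vertices found in Lemma~\ref{lem:vertices}.
\end{enumerate}
We return the pair with the largest distance.

\paragraph{Analysis.}
There are $O^*(n)$ pairs, and they are computed and evaluated in $O^*(n)$ time in total. Every value is a true distance, so it suffices to show that the diameter occurs among them.

Let $x^*$ be the point of Lemma~\ref{lem:candidate} for $X=Q\times Q$. If one of its components is interior to $Q$, it is examined in step~1. Otherwise $x^*\in e\times e'$ for two edges $e$ and $e'$. If this pair is critical, $x^*$ is examined in step~2. If it is not, any two adjacent corners of $e\times e'$ have the same winner, and so all four do. By Lemma~\ref{lem:corner}, the diameter is then attained by two vertices, and step~3 finds it.

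\begin{theorem}\label{thm:diameter}
The geodesic diameter of a polygonal domain with $n$ vertices and $h\ge1$ holes, and a pair of points attaining it, can be computed in $n(h\log n)^{O(1)}$ time.
\end{theorem}

\section{The Geodesic Center}\label{sec:center}

We first show how to evaluate the eccentricity. We then decide whether the radius is at most a given value, and finally search for the radius.

\subsection{Computing the Eccentricity of a Point}

\begin{lemma}\label{lem:ecc}
The function $\ecc$ is accessible after $O^*(n^2)$ preprocessing time.
\end{lemma}
\begin{proof}
Compute the farthest-point Voronoi diagram of the vertices of $P$, and preprocess it for point location. Given $s$, one point location and the distances to the $h$ upper endpoints of the doors determine a vertex of $Q$ farthest from $s$.

Apply Lemma~\ref{lem:candidate} to $X=\{s\}\times Q$, obtaining a farthest point $t^*$. If $t^*$ lies on an edge that is not a break for $s$, then some vertex is also farthest, by Lemma~\ref{lem:corner}. In the remaining cases, $t^*$ is a vertex, or $(s,t^*)$ is a candidate of $\{s\}\times\phi$, where $\phi$ is $Q$ or a break for $s$. Lemma~\ref{lem:runs} finds the breaks. Each of the $O^*(1)$ candidates is an accessible function of $s$ by Lemma~\ref{lem:minimize}. The eccentricity is the largest distance to one of these candidates or to the farthest vertex.
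\end{proof}

\subsection{Convex Constraints for the Center}

Let $\phi$ be a trapezoid, or a side or a corner of a trapezoid, and let $I\subseteq W$ with $1\le|I|\le3$. We call the function
\[
 g_{\phi,I}(s)=\min_{t\in\phi}\ \max_{w\in I}\ d_w(s,t)
\]
a \emph{constraint}. There are $O^*(n)$ constraints. Each is continuous and convex on $Q$, and is accessible by Lemma~\ref{lem:minimize}. The eccentricity itself is not convex. Nevertheless, the constraints that hold at one point certify a bound on it at other points. The proof is a standard degree argument.

\begin{lemma}\label{lem:cover}
Let $\ecc(s)\le D$. Suppose that $g(s')\le D$ for every constraint $g$ with $g(s)\le D$. Then $\ecc(s')\le D$.
\end{lemma}
\begin{proof}
Fix a trapezoid $\tau$. For $w\in W$, consider the compact convex sets
\[
 C_w=\{t\in\tau:d_w(s,t)\le D\},\qquad C'_w=\{t\in\tau:d_w(s',t)\le D\}.
\]
The sets $C_w$ cover $\tau$, and we must show that the sets $C'_w$ do too.

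Consider the finite family consisting of the sets $C_w$, of $\tau$, and of its sides and corners. By compactness, there is a $\delta>0$ such that any members of the family that all meet one set of diameter at most $\delta$ have a common point. Triangulate $\tau$ by triangles of diameter at most $\delta/2$.

For a vertex $v$ of the triangulation, let $\phi_v$ be the smallest face of $\tau$ containing $v$. Let $I_v$ be the set of words $w$ such that $C_w$ meets a triangle incident to $v$. Then $\phi_v$ and the sets $C_w$ with $w\in I_v$ have a common point. For every nonempty $I\subseteq I_v$ with $|I|\le3$, we thus have $g_{\phi_v,I}(s)\le D$, and hence $g_{\phi_v,I}(s')\le D$. By Helly's theorem in the plane, we can choose a point
\[
 \mu(v)\in\phi_v\cap\bigcap_{w\in I_v}C'_w.
\]
Extend $\mu$ affinely over each triangle to a continuous map from $\tau$ to $\tau$.

Every triangle meets some $C_w$. This word belongs to $I_v$ for all three vertices $v$ of the triangle, so the image of the triangle lies in $C'_w$. Moreover, $\mu$ maps each side of $\tau$ into itself. Its restriction to $\bd\tau$ is therefore homotopic to the identity within $\bd\tau$, which implies that $\mu$ is onto. Hence the sets $C'_w$ cover $\tau$.
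\end{proof}

For two constraints $g,g'$, possibly equal, and a real number $D$, let $c_{g,g'}(D)$ be the first minimizer on $Q$ of the convex function $s\mapsto\max\{g(s),g'(s),D\}$. By Lemma~\ref{lem:minimize}, it is an accessible function of $D$.

\begin{lemma}\label{lem:decision}
The geodesic radius is at most $D$ if and only if some vertex of $Q$ or some point $c_{g,g'}(D)$ has eccentricity at most $D$.
\end{lemma}
\begin{proof}
The condition is clearly sufficient. Conversely, let $\ecc(s)\le D$, and let $G$ be the set of constraints $g$ with $g(s)\le D$. Among the points at which all constraints of $G$ are at most $D$, let $s^*$ minimize $\psi$. By Lemma~\ref{lem:cover}, $\ecc(s^*)\le D$. We are done if $s^*$ is a vertex of $Q$.

Otherwise, $s^*$ has a neighborhood $B$ in $Q$ that is a Euclidean disk or half-disk. The convex sets $\{x\in B:g(x)\le D\}$, for $g\in G$, all contain $s^*$. They have no common point with the convex set $B_0=\{x\in B:\psi(x)<\psi(s^*)\}$. By Helly's theorem, there are $g,g'\in G$ such that no point of $B_0$ satisfies both $g\le D$ and $g'\le D$.

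No point $x\in Q$ with $\psi(x)<\psi(s^*)$ satisfies both inequalities either, since the geodesic from $s^*$ to $x$ would then contain such a point in $B_0$. The minimizers of $\max\{g,g',D\}$ are exactly the points satisfying the two inequalities. Hence $s^*=c_{g,g'}(D)$.
\end{proof}

\subsection{An Algorithm}

By Lemmas~\ref{lem:ecc} and~\ref{lem:decision}, we can decide whether the radius $r^*$ is at most $D$ by $O^*(n^2)$ independent tests. They have the form $\ecc(v)\le D$ or $\ecc(c_{g,g'}(D))\le D$. Each test takes $O^*(1)$ steps and inspects $D$ only through questions. A positive test also gives a point of eccentricity at most $D$.

We find $r^*$ by parametric search~\cite{Meg83}. Maintain an interval $(a,b]$ containing $r^*$, starting with $(-1,\ecc(o)]$, and run all tests in lockstep. In each round, every unfinished test asks one question about $D$. The answers change at $O^*(n^2)$ values of $D$ in total. Sort these values and locate $r^*$ among them by binary search, using $O(\log n)$ calls to the decision algorithm. Shrink the interval so that none of the values lies in $(a,b)$, and give each test the answer that holds throughout $(a,b)$.

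\paragraph{Analysis.}
There are $O^*(1)$ rounds, each taking $O^*(n^2)$ time. At the end, the outcome of every test is constant on $(a,b)$, and so is the outcome of the decision algorithm. That outcome is negative for $D<r^*$ and positive for $D\ge r^*$. Since $a<r^*\le b$, it follows that $r^*=b$. One more call with $D=b$ returns a center.

\begin{theorem}\label{thm:center}
The geodesic radius and a geodesic center of a polygonal domain with $n$ vertices and $h\ge1$ holes can be computed in $n^2(h\log n)^{O(1)}$ time.
\end{theorem}

\paragraph{Remark.}
Two steps are responsible for the factor $n^2$: the explicit Voronoi diagram in Lemma~\ref{lem:ecc}, and the enumeration of all pairs of constraints in Lemma~\ref{lem:decision}. We do not know whether a center can be found in near-linear time for a fixed number of holes.

\end{document}
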